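# A short, elementary proof of the classification of face numbers of Buchsbaum simplicial posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novik and Swartz found necessary conditions on the face numbers of a Buchsbaum simplicial poset with given Betti numbers. Browder and Klee proved that these conditions are sufficient. We give short proofs of both directions. Sufficiency follows from a stars-and-bars description of the extremal posets, whose vertex links are shelled by a sum of distances. Necessity follows from one short exact sequence and an Euler characteristic, with no face rings or local cohomology.

## 1. Introduction

A *simplicial poset* is a finite poset $P$ with a least element $\hat0$ in which every interval $[\hat0,\sigma]$ is a Boolean lattice. Its elements are *faces*, and $|\sigma|$ denotes the rank of $\sigma$. Faces of rank one and two are *vertices* and *edges*.

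Fix a field $\mathbb F$, and let $P$ have rank $d$. Write $f_{i-1}$ for the number of faces of rank $i$, and $\beta_i$ for the reduced Betti numbers of $P$ over $\mathbb F$. For $0\le j\le d$ put

$$
h_j=\sum_{i=0}^{j}(-1)^{j-i}\binom{d-i}{d-j}f_{i-1},
\qquad
h'_j=h_j+\binom dj\sum_{i=0}^{j-1}(-1)^{j-i-1}\beta_{i-1}. \tag{1}
$$

The first formula is equivalent to

$$
\sum_j h_jt^j=\sum_{\sigma\in P}t^{|\sigma|}(1-t)^{d-|\sigma|}. \tag{2}
$$

We prove the two main theorems of Browder and Klee [BK, Theorems 2.5 and 2.8 of the arXiv version].

**Theorem 1.** *Let $d\ge1$, and let $\beta_0,\dots,\beta_{d-1},h'_0,\dots,h'_d$ be nonnegative integers. They are the Betti numbers and $h'$-numbers of a Buchsbaum simplicial poset of rank $d$ if and only if*

$$
h'_0=1,\qquad h'_d=\beta_{d-1},\qquad h'_j\ge\binom dj\beta_{j-1}\quad(1\le j\le d-1).
$$

**Theorem 2.** *For $0\le k<d$ there is a Buchsbaum simplicial poset $X(k,d)$ of rank $d$ with the following properties.*

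* *(a) Every vertex link is shellable. Its $h$-numbers are $h_j=\binom{d-1}{j}$ for $j\in\{0,k\}$, and $0$ otherwise.*
* *(b) $\beta_k=1$, and all other Betti numbers vanish.*
* *(c) $h'_j=\binom dj$ for $j\in\{0,k+1\}$, and $h'_j=0$ otherwise.*

### Previous proofs

Stanley [St] proved the Cohen–Macaulay case of Theorem 1.

Necessity in general is due to Novik and Swartz [NS, Theorem 6.4]. They deduce it from a theorem on socles of Buchsbaum modules, proved by local cohomology, and from Schenzel's formula extended to face rings of posets. Ayzenberg [A1, A2] gave a topological proof using sheaves and spectral sequences. For simplicial complexes, Adiprasito and Yashfe [AY] prove Schenzel's formula with face rings and double complexes in place of local cohomology.

Novik and Swartz also reduced sufficiency to the existence of the posets $X(k,d)$, which Browder and Klee then constructed. I know of no other proof of sufficiency. In [BK] the posets are defined through connected components of subgraphs of an edge-coloured multigraph. The links are shelled by a three-clause lexicographic order, verified by a case analysis of paths. The $h$-vector is then recovered through the short simplicial $h$-vector. Finally, the Betti numbers are deduced from the Novik–Swartz inequality.

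### What is new

The contribution is a simpler proof of each direction.

* **Sufficiency (Sections 3 and 4).** We keep the facets of [BK], but list all the faces explicitly. A single monotonicity observation then shells the links, deleting vertices gives the homology, and a direct count gives the $h$-vector. The graphs, the case analysis, the short $h$-vector and the dependence on the Novik–Swartz inequality all disappear.
* **Necessity (Section 5).** This direction is quoted in [BK]. Here it follows from one lemma about chains with polynomial coefficients, proved by an induction on links.

No result of the papers above is assumed. Beyond the standard definitions, we use only long exact sequences, Euler characteristics and unique factorization of polynomials.

Several ideas are borrowed. The gluing in Section 4 follows [St] and [NS, Lemmas 7.8 and 7.9]. The description of $X(k,d)$ was suggested by Segal's unravelling construction [Se], applied to the simplicial set $\Delta^k/\partial\Delta^k$. Section 5 compares a system of coefficients with a constant one and then takes an Euler characteristic, a plan that appears with exterior-algebra coefficients in [A1, A2]. The complex used there is related to the skeletal complexes of [TW] and to the Cartan complexes of exterior face rings [AAH].

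## 2. Conventions

Let $C(P)$ be the augmented cellular chain complex of $P$ over $\mathbb F$, **graded by rank**. Its basis is $P$. After ordering the vertices, $\partial\sigma$ is the usual alternating sum of the faces covered by $\sigma$. Changing the order only changes the signs of basis elements. With this grading,

$$\beta_{i-1}=\dim H_i(C(P)).$$

The *link* of $\sigma$ is the simplicial poset $\operatorname{lk}\sigma=\{\tau:\tau\ge\sigma\}$. For a vertex $v$, put $P-v=\{\tau:\tau\not\ge v\}$. Ordering $v$ last and discarding the faces of $P-v$ gives an exact sequence of complexes

$$
0\to C_\bullet(P-v)\to C_\bullet(P)\to C_{\bullet-1}(\operatorname{lk}v)\to0. \tag{3}
$$

A simplicial poset of rank $d$ is *Cohen–Macaulay* if $H_i(C(\operatorname{lk}\sigma))=0$ for all faces $\sigma$ and all $i<d-|\sigma|$. It is *Buchsbaum* if this holds for all $\sigma\ne\hat0$, or equivalently if every vertex link is Cohen–Macaulay of rank $d-1$. These definitions agree with those given in [BK] through the order complex. Indeed, in the order complex the link of a chain with top element $\sigma$ is the join of a sphere with the order complex of $\{\tau:\tau>\sigma\}$.

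A *shelling* of $P$ is an ordered partition of $P$ into intervals $[\rho_1,\phi_1],\dots,[\rho_m,\phi_m]$ such that every $\phi_s$ has rank $d$ and every initial union is an order ideal. This is the usual notion: $\phi_s$ meets the earlier facets in the union of its codimension-one faces opposite the vertices of $\rho_s$. We recall three standard facts about a poset with a shelling.

* **(S1)** *$h_j$ is the number of $s$ with $|\rho_s|=j$.* Indeed, the $s$-th interval contributes $t^{|\rho_s|}$ to (2).
* **(S2)** *$C(P)$ has homology only in degree $d$, and it is acyclic if $\rho_s\ne\phi_s$ for all $s$.* Indeed, the shelling filters $C(P)$. The $s$-th quotient is a shifted augmented chain complex of a simplex, hence acyclic, unless $\rho_s=\phi_s$. In that case it is concentrated in degree $d$.
* **(S3)** *Every link is shellable, so $P$ is Cohen–Macaulay by (S2).* Indeed, the nonempty intersections of the intervals with $\operatorname{lk}\sigma$ form a shelling of $\operatorname{lk}\sigma$.

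## 3. Proof of Theorem 2

Let $[d]=\{1,\dots,d\}$. The poset $X(k,d)$ has two kinds of faces.

* A *plain face* is a subset of $[d]$.
* A *barred face* is a subset of $[d]$, written in increasing order and cut by $k$ bars into $k+1$ nonempty blocks.

In both cases the underlying subset is called the *support*. To *restrict* a face to a subset $U$ of its support, delete the elements outside $U$. If this empties a block, erase all the bars, leaving the plain face $U$. Put $\tau\le\sigma$ if $\tau$ is a restriction of $\sigma$. For example, with $k=2$,

$$
1\,2\,|\,4\,5\,|\,7\,9\;>\;1\,2\,|\,4\,5\,|\,9\;>\;\{1,2,4,5\}.
$$

Restricting in two steps gives the same result as restricting in one. So this is a partial order, and the faces below $\sigma$ form the Boolean lattice of subsets of its support. Thus $X(k,d)$ is a simplicial poset of rank $d$. The plain faces form an order ideal $D$, which is a single simplex.

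For $k=0$ we get two disjoint simplices, and (a) and (b) are clear. In proving (a) and (b) we therefore assume $k\ge1$. The vertices are then just the elements of $[d]$.

**(a) The links.** Fix $c\in[d]$. Its link consists of the faces whose support contains $c$. In a barred face $\sigma$ of the link, each of the $k$ blocks not containing $c$ lies entirely on one side of $c$. Call the element of such a block nearest to $c$ its *leader*. Let $T(\sigma)$ be the set of these $k$ leaders.

The leaders determine the bars: there is one bar beside each leader, on the side facing $c$. Conversely, let $T$ be any $k$-subset of $[d]\setminus\{c\}$, and let $T\cup\{c\}\subseteq S\subseteq[d]$. Placing bars in $S$ by this rule gives a barred face with leader set $T$, and the rule is compatible with restriction between such sets $S$. Hence the faces with leader set $T$ form an interval $I_T$, with supports running from $T\cup\{c\}$ to $[d]$.

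List first the interval $[\{c\},[d]]$ of plain faces. Then list the intervals $I_T$ in decreasing order of

$$
w(T)=\sum_{t\in T}|t-c|,
$$

breaking ties arbitrarily. When a barred face is restricted within the link, either it becomes plain, or **each leader stays fixed or moves away from $c$**. So the restriction lies in the same interval or in an earlier one, and the list is a shelling.

There are $\binom{d-1}{k}$ intervals $I_T$, and each starts at rank $k$ in the link. Now (S1) gives (a), and (S3) shows that $X(k,d)$ is Buchsbaum.

**(b) The homology.** If $d>k+1$, no interval of this shelling is a single face, so the vertex links are acyclic by (S2). Deleting the vertex $d$ from $X(k,d)$ leaves $X(k,d-1)$. By (3), these two posets have the same homology. We may therefore assume $d=k+1$. Then there is just one barred face, and $X(k,k+1)$ consists of two $k$-simplices glued along their boundaries. This is a $k$-sphere.

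**(c) The face numbers.** Here $k\ge0$. For $i\ge1$ there are $\binom di\binom{i-1}{k}$ barred faces of rank $i$. Pascal's rule and the binomial theorem give

$$
\binom{i-1}{k}=\sum_{j>k}(-1)^{j-k-1}\binom ij,
\qquad
\sum_i\binom di\binom ij t^i(1-t)^{d-i}=\binom dj t^j .
$$

The plain faces contribute $1$ to (2), so

$$
\sum_jh_jt^j=1+\sum_{j>k}(-1)^{j-k-1}\binom djt^j .
$$

By (1) and (b), the difference $h'_j-h_j$ is $0$ for $j\le k+1$ and is $(-1)^{j-k}\binom dj$ for $j>k+1$. This gives (c). ∎

## 4. Sufficiency in Theorem 1

For $1\le j<d$, form $Y_j$ by gluing a second copy of the simplex $D$ to $D$ along all faces not containing $[j]$. It has a shelling with two intervals: $D$, followed by the new copy of $[[j],[d]]$. By (S2) its Betti numbers vanish. By (S1), its only nonzero $h'$-numbers are therefore $h'_0=h'_j=1$.

Given numbers satisfying the conditions of Theorem 1, take

* $\beta_k$ copies of $X(k,d)$ for each $0\le k<d$, and
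* $h'_j-\binom dj\beta_{j-1}$ copies of $Y_j$ for each $1\le j<d$.

Let $P$ be obtained by identifying the copies of $D$ in all these pieces. If there are no pieces, let $P=D$.

*The poset $P$ is Buchsbaum.* All vertex links in the pieces are shellable. A vertex outside $D$ has the same link in $P$ as in its own piece. For a vertex $c$ of $D$, its link in each piece has a shelling that starts with $[\{c\},[d]]$. Listing this interval once, followed by the remaining intervals piece by piece, shells the link of $c$ in $P$.

*It has the required numbers.* The complex $C(D)$ is acyclic, and $C(P)/C(D)$ is the direct sum of the corresponding quotients for the pieces. So the Betti numbers add over the pieces, as do the numbers of faces outside $D$. For $j\ge1$, the number $h'_j$ is linear in the face numbers and Betti numbers and vanishes for $D$, so it adds too. Hence $\beta_k(P)=\beta_k$ for all $k$, $h'_d(P)=\beta_{d-1}=h'_d$, and

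$$
h'_j(P)=\binom dj\beta_{j-1}+\Bigl(h'_j-\binom dj\beta_{j-1}\Bigr)=h'_j\qquad(1\le j<d).
$$

Finally, $h'_0(P)=1$ by (1). ∎

## 5. Necessity in Theorem 1

Fix $j\ge1$, and let $P$ be Buchsbaum of rank $d\ge j$. Let $R$ be a polynomial ring over $\mathbb F$ in $d-j+1$ variables, and let $R_m$ be its space of forms of degree $m$. The number of variables is chosen to produce the coefficients in (1):

$$
\dim R_{j-i}=\binom{d-i}{d-j}\quad(0\le i\le j),\qquad\text{in particular}\quad\dim R_j=\binom dj. \tag{4}
$$

Suppose each vertex $v$ is assigned a linear form $\ell_v\in R_1$. Call the assignment *general* if, for every face of rank at most $d-j+1$, the forms at its vertices are linearly independent. For a set $N$ of vertices define

$$
\ell^N_\sigma=\prod_{v\in N,\ v\le\sigma}\ell_v,
\qquad
A(P,N)=\Bigl\{\sum_{\sigma}p_\sigma\otimes\sigma\in R_j\otimes C(P)\ :\ \ell^N_\sigma\text{ divides }p_\sigma\text{ for all }\sigma\Bigr\}.
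$$

This is a subcomplex of $R_j\otimes C(P)=A(P,\varnothing)$, because $\ell^N_\tau$ divides $\ell^N_\sigma$ whenever $\tau\le\sigma$.

**Lemma 3.** *For every general assignment and every $N$, the map*

$$
H_i(A(P,N))\to R_j\otimes H_i(C(P))
$$

*induced by inclusion is bijective for $i<j$ and surjective for $i=j$.*

*Proof.* Keep $j$ fixed and induct on $d$. If $d=j$, then $R=\mathbb F[x]$. Each $\ell^N_\sigma$ is a nonzero form of degree at most $j$, so it divides $x^j$. Thus $A(P,N)=R_j\otimes C(P)$.

Let $d>j$. We add the vertices of $N$ one at a time. It suffices to show that for $v\notin N$ the inclusion $A(P,N\cup\{v\})\subseteq A(P,N)$ is bijective on $H_i$ for $i<j$ and surjective on $H_j$.

Put $L=\operatorname{lk}v$ and $\bar R=R/(\ell_v)$, a polynomial ring in $d-j$ variables. A vertex of $L$ is an edge of $P$ joining $v$ to some vertex $u$. Assign to it the image of $\ell_u$ in $\bar R$, and put it in the set $N'$ if $u\in N$. This assignment is general, because a face of $L$ of rank at most $d-j$ is a face of $P$ of rank at most $d-j+1$ that contains $v$. Since $L$ is Cohen–Macaulay of rank $d-1\ge j$, the induction hypothesis gives

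$$
H_i(A(L,N'))\cong\bar R_j\otimes H_i(C(L))=0\qquad(i<j). \tag{5}
$$

Now discard the faces not containing $v$, as in (3), and reduce the remaining coefficients modulo $\ell_v$. This gives a sequence of complexes

$$
0\to A_\bullet(P,N\cup\{v\})\to A_\bullet(P,N)\to A_{\bullet-1}(L,N')\to0. \tag{6}
$$

We check that it is exact one face at a time. If $\sigma\not\ge v$, the first two terms allow the same coefficients at $\sigma$, and $\sigma$ does not occur in the third. If $\sigma\ge v$, reduction maps the degree-$j$ multiples of $\ell^N_\sigma$ onto the degree-$j$ multiples of its image $\ell^{N'}_\sigma$. The kernel consists of the forms divisible by both $\ell^N_\sigma$ and $\ell_v$. Since $d-j+1\ge2$, the forms at the two ends of any edge are independent, so $\ell_v$ is coprime to $\ell^N_\sigma$. The kernel therefore consists of the multiples of $\ell^N_\sigma\ell_v=\ell^{N\cup\{v\}}_\sigma$, as required.

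The long exact sequence of (6) contains

$$
H_i(A(L,N'))\to H_i(A(P,N\cup\{v\}))\to H_i(A(P,N))\to H_{i-1}(A(L,N')).
$$

By (5), the last term vanishes for $i\le j$ and the first vanishes for $i<j$. ∎

*Proof of necessity.* By (1), $h'_0=1$, and the equality $h'_d=\beta_{d-1}$ is the Euler–Poincaré formula. Let $1\le j<d$.

Extending the field changes no Betti number of $P$ or of its links, so we may assume that $\mathbb F$ is infinite. Choose distinct scalars $a_v$ and put

$$\ell_v=x_0+a_vx_1+\dots+a_v^{\,d-j}x_{d-j}.$$

This assignment is general by Vandermonde's determinant.

Let $A=A(P,N)$, where $N$ is the set of all vertices. Then $\ell^N_\sigma$ has degree $|\sigma|$. So $A_i=0$ for $i>j$, and (4) gives $\dim A_i=\binom{d-i}{d-j}f_{i-1}$ for $i\le j$. Taking the Euler characteristic and applying Lemma 3 in degrees $i<j$, we get

$$
h_j=\sum_{i=0}^j(-1)^{j-i}\dim A_i
=\dim H_j(A)+\binom dj\sum_{i=0}^{j-1}(-1)^{j-i}\beta_{i-1}.
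$$

By (1), this says that $h'_j=\dim H_j(A)$. By Lemma 3, the space $H_j(A)$ maps onto $R_j\otimes H_j(C(P))$. Hence

$$
h'_j\ \ge\ \binom dj\beta_{j-1}.
$$

This completes the proof of Theorem 1. ∎
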